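\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}

\begin{document}

\title[Flows through a generic automorphism]{Flows through a generic automorphism\\ have tensor simple spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that if a flow has a generic probability preserving transformation as its time-one map, then
$T_{t_1}\times T_{t_2}\times\cdots$ has simple spectrum for every choice of distinct positive times.
The same holds for all flows through the Gaussian and Poisson suspensions over a generic infinite measure
preserving transformation. This answers three questions of Ryzhikov.
\end{abstract}

\maketitle

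\section{Results}\label{S:res}

Let $\mu$ be an atomless Borel measure on a standard Borel space $X$. We assume that $\mu$ is either a probability
measure or an infinite $\sigma$-finite measure. An element $T$ of the group $\Aut(\mu)$ of invertible measure preserving
transformations acts on the complex space $L_2(\mu)$ by the unitary operator $U_Tf=f\circ T$. The strong operator
topology turns $\Aut(\mu)$ into a Polish group, and a property is {\em generic} if it holds on a comeager set. Put
\[
H=\Big\{ f\in L_2(\mu)\colon \int f\,d\mu=0\Big\}
\]
if $\mu$ is a probability measure, and $H=L_2(\mu)$ if $\mu$ is infinite.

A {\em flow through} $T$ is a continuous one-parameter subgroup $(T_t)_{t\in\R}$ of $\Aut(\mu)$ with $T_1=T$.
Strongly continuous {\em unitary flows through} a unitary operator are defined in the same way. A unitary operator has
{\em simple spectrum} if it has a cyclic vector or, equivalently, if the von Neumann algebra it generates is maximal abelian.
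Following Ryzhikov \cite{Ry2}, we say that a flow has {\em tensor simple spectrum} if
\[
U_{T_{t_1}}\otimes\cdots\otimes U_{T_{t_n}}
\]
has simple spectrum whenever $0<t_1<\cdots<t_n$.

A generic probability preserving transformation has a flow through it by a theorem of de la Rue and de Sam Lazaro \cite{RS},
and it has many such flows by Stepin and Eremenko \cite{SE}. In \cite[Section 5, Problem 7]{Ry3}, Ryzhikov asked whether
tensor simple spectrum holds
\begin{enumerate}
\item[(a)] for a flow through a generic probability preserving transformation;
\item[(b)] for the Poisson suspension over a flow through a generic infinite measure preserving transformation;
\item[(c)] for a flow through the Gaussian suspension over a generic infinite measure preserving transformation.
\end{enumerate}
We show that the answer is positive in all three cases, no matter which flow is chosen.

The three cases are treated together by means of the symmetric Fock space
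\[
\Gamma(H)=\bigoplus_{k\geq 0}H^{\odot k},\qquad H^{\odot 0}={\mathbb C}.
\]
A contraction $A$ of $H$ induces the contraction $\Gamma(A)=\bigoplus_k A^{\odot k}$ of $\Gamma(H)$. If $U=U_T\upharpoonright H$,
then the unitary operator of the Gaussian suspension over $U$ is equivalent to $\Gamma(U)$. For infinite $\mu$, so is the operator of the
Poisson suspension over $T$; see \cite{KL} for both facts.

Our main result is the following.

\begin{theorem}\label{T:main}
There is a dense $G_\delta$ set $G\subseteq\Aut(\mu)$, invariant under conjugation, with the following property.
Let $T\in G$ and $U=U_T\upharpoonright H$. If $V^{(1)},\dots,V^{(n)}$ are unitary flows through $\Gamma(U)$ and
$t_1,\dots,t_n$ are non-zero reals with distinct absolute values, then
\[
V^{(1)}_{t_1}\otimes\cdots\otimes V^{(n)}_{t_n}
\]
has simple spectrum.
\end{theorem}

The set $G$ depends neither on the times nor on the flows. The flows may differ from one another, and they need not come from
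transformations. The assumption on absolute values cannot be dropped, since $U_{T_t}$ and $U_{T_{-t}}$ are unitarily equivalent.

Point (i) of the next corollary answers (a), (b) and (c). We write $C(S)$ for the centralizer of a transformation $S$ in the
automorphism group of its measure space.

\begin{corollary}\label{C:prod}
Let $T\in G$. Let $S$ be one of the following: $T$ itself, if $\mu$ is a probability measure; the Poisson suspension over $T$,
if $\mu$ is infinite; the Gaussian suspension over $U_T\upharpoonright H$. For $i$ in a finite or countable set, let $S^{(i)}$ be a
flow through $S$, and let $t_i$ be non-zero reals with distinct absolute values. Then
\begin{enumerate}
\item[(i)] $\prod_i S^{(i)}_{t_i}$ has simple spectrum;
\item[(ii)] the product measure is the only joining of the transformations $S^{(i)}_{t_i}$;
\item[(iii)] the centralizer of $\prod_i S^{(i)}_{t_i}$ is $\prod_i C(S)$, acting coordinatewise.
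\end{enumerate}
\end{corollary}

The theorem also gives information on generic flows and on products with repeated times. Spaces of flows are taken with the topology of
uniform convergence on compact subsets of $\R$. The closed subgroup of $\Aut(\mu)$ generated by $T$ is denoted by $\langle T\rangle_c$.

\begin{corollary}\label{C:gen}
Let $\mu$ be a probability measure.
\begin{enumerate}
\item[(i)] A generic flow has tensor simple spectrum.
\item[(ii)] For a generic $T$, a generic flow with values in $\langle T\rangle_c$ has tensor simple spectrum.
\item[(iii)] Let $(T_t)$ be a flow through an element of $G$, let $0<t_1<\cdots<t_n$, and let $m_1,\dots,m_n\geq 1$. The set of spectral
multiplicities of $T_{t_1}^{\times m_1}\times\cdots\times T_{t_n}^{\times m_n}$ on functions with zero integral is
\[
\Big\{\prod_{i=1}^n\frac{m_i!}{(m_i-k_i)!}\colon 0\leq k_i\leq m_i,\ (k_1,\dots,k_n)\neq 0\Big\}.
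\]
\end{enumerate}
\end{corollary}

The closest earlier results are these. Ryzhikov \cite{Ry2} proved that a generic infinite measure preserving flow has tensor simple
spectrum. That theorem concerns the flow itself and not its suspensions. Danilenko and Ryzhikov \cite{DR} proved that, for a generic
probability preserving flow, $T_s$ and $T_t$ are spectrally disjoint whenever $|s|\neq|t|$, and that a generic transformation does not
embed in a flow with non-trivial self-similarities. Corollaries~\ref{C:prod} and \ref{C:gen}(i) extend their spectral disjointness
from pairs of times to arbitrary countable families. For the single time $t=1$, simplicity of the spectrum of symmetric powers of a generic
transformation goes back to Ageev \cite{Ag}; see also \cite{Ry1}.

As in these papers, we establish simplicity of spectrum by finding enough weak limits of powers. The difficulty is that there are
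uncountably many vectors of times, so a single perturbation of $T$ has to serve a whole cube of them. A perturbation that becomes visible
at one time scale can be in resonance with some vectors in the cube. We show in Lemma~\ref{L:scales} that a vector of $n$ times
cannot be in resonance with $n+1$ widely separated scales, and in Lemma~\ref{L:limits} we build a perturbation that acts at $n+1$ scales at once.
The resulting weak limits involve the numbers $t(z-1)$, where $z$ is the spectral parameter, and such a number determines both $t$ and $z$.

\section{Proofs}

We start with a lemma on simultaneous approximation. The distance from a real number $x$ to $\Z$ is denoted by $d(x)$.

\begin{lemma}\label{L:scales}
Let $n\geq 1$ and $0<\delta<1/2$. All sufficiently large integers $R$ have the following property. For each $\theta\in\R^n$ there are
$j\in\{0,\dots,n\}$ and an integer $k$ such that
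\[
R^{j+1}\leq k\leq(1+\delta)R^{j+1}\quad\hbox{and}\quad d(k\theta_i)<\delta\ \hbox{ for } i=1,\dots,n.
\]
\end{lemma}

\begin{proof}
Fix $p$ so large that
\[
\gamma=(2p+1)^{-n}-\cos^{2p}(\pi\delta)>0.
\]
Let $M=\{-p,\dots,p\}^n$, and expand
\[
Q(x)=\prod_{i=1}^n\cos^{2p}(\pi x_i)=\sum_{v\in M}q_v\cos(2\pi\, v\cdot x).
\]
The coefficients $q_v$ are normalized products of binomial coefficients. They are positive, their sum is $1$, and $q_0$ is the largest of them.
Hence $q_0\geq(2p+1)^{-n}$. If $d(x_i)\geq\delta$ for some $i$, then $Q(x)\leq\cos^{2p}(\pi\delta)$.

Let $I_j$ be the set of integers in $[R^{j+1},(1+\delta)R^{j+1}]$, and let $w_j(\beta)$ be the average of $\cos(2\pi k\beta)$ over $k\in I_j$.
The set $I_j$ has more than $\delta R^{j+1}$ elements, and they do not exceed $2R^{j+1}$. Therefore
\begin{equation}\label{E:w}
|w_j(\beta)|\,d(\beta)\leq\frac{1}{2\delta R^{j+1}},\quad\hbox{and}\quad w_j(\beta)\geq 0\ \hbox{ if } d(\beta)\leq\frac{1}{8R^{j+1}}.
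\end{equation}

Suppose that the conclusion fails for some $\theta$. Averaging $Q(k\theta)$ over $I_j$, we get for each $j$
\[
\sum_{v\neq 0}q_v\,w_j(v\cdot\theta)\leq\cos^{2p}(\pi\delta)-q_0\leq-\gamma.
\]
So there is $v_j\in M$ with $w_j(v_j\cdot\theta)\leq-\gamma$. Let $\beta_j\in[-1/2,1/2]$ be congruent to $v_j\cdot\theta$ modulo $1$. By \eqref{E:w},
\begin{equation}\label{E:beta}
\frac{1}{8R^{j+1}}<|\beta_j|\leq\frac{1}{2\gamma\delta R^{j+1}}.
\end{equation}
The $n+1$ vectors $v_0,\dots,v_n\in\Z^n$ satisfy a relation $\sum_j b_jv_j=0$ with integers $b_j$, not all zero. Since $M$ is finite, the $b_j$ can
be bounded by a constant that depends only on $n$ and $p$. The relation shows that $\sum_j b_j\beta_j$ is an integer.

Let $j$ be the least index with $b_j\neq 0$. By \eqref{E:beta}, we have $|b_j\beta_j|>R^{-j-1}/8$, the later terms add up to $O(R^{-j-2})$,
and the whole sum is $O(R^{-1})$. The implied constants depend only on $n$ and $\delta$. For large $R$ the sum is therefore non-zero and smaller than
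$1$ in absolute value, a contradiction.
\end{proof}

For a unitary operator $U$ and $s\geq 0$, the operator
\[
e^{s(U-I)}=e^{-s}\sum_{j\geq 0}\frac{s^j}{j!}\,U^j
\]
is a contraction, and it is a $2$-Lipschitz function of $s$ in the operator norm. For integers $n\geq 1$ and $1\leq a\leq n+1$, define the contraction
\[
\Phi_{n,a}(s,U)=\frac{1}{n+2}\Big(aI+e^{s(U-I)}\Big).
\]
Let $G_0$ be the set of all $T\in\Aut(\mu)$ for which $U=U_T\upharpoonright H$ satisfies the following condition.

\smallskip

\noindent $(*)$ For each $n\geq 1$, each $t\in(0,\infty)^n$ and each rational $c>0$, there are $a\in\{1,\dots,n+1\}$ and sequences of integers
$(k_r)_r$, $(m_{r,1})_r,\dots,(m_{r,n})_r$ such that, for $i=1,\dots,n$,
\[
k_rt_i-m_{r,i}\to 0\quad\hbox{and}\quad U^{m_{r,i}}\to\Phi_{n,a}(ct_i,U)\ \hbox{ weakly, as } r\to\infty.
\]

\smallskip

We will use the following classical facts. For probability measures, see \cite{Ha}, \cite{KS} and \cite{Na}; for infinite measures, see
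\cite{CK}, \cite{Na} and \cite[Theorem 2.1]{Ry3}.

\smallskip

\noindent Transformations of finite order are dense in $\Aut(\mu)$. Ergodic transformations with simple spectrum form a dense $G_\delta$ set.

\smallskip

\noindent Note that, for both kinds of measures, ergodicity of $T$ implies that $U_T$ fixes no non-zero vector of $H$.

\begin{lemma}\label{L:limits}
The set $G_0$ is a dense $G_\delta$ subset of $\Aut(\mu)$.
\end{lemma}

\begin{proof}
Fix a countable set $D$ of simple functions that is dense in the unit ball of $H$. Let $n,L\geq 1$ be integers, let $c,\epsilon>0$ be rational, and let
$F\subseteq D$ be finite. Denote by $O=O(n,L,c,\epsilon,F)$ the set of all $T$ such that for each $t\in[1/L,L]^n$ there are $a\in\{1,\dots,n+1\}$ and
integers $k,m_1,\dots,m_n$ with
\begin{equation}\label{E:O}
|kt_i-m_i|<\epsilon\quad\hbox{and}\quad\big|\big\langle\big(U_T^{m_i}-\Phi_{n,a}(ct_i,U_T)\big)f,g\big\rangle\big|<\epsilon
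\end{equation}
for all $i$ and all $f,g\in F$. Since $a$ takes only finitely many values, $G_0$ is the intersection of the countably many sets $O$.

For fixed $a,k,m_1,\dots,m_n$, the pairs $(T,t)$ satisfying \eqref{E:O} form an open set. As the cube $[1/L,L]^n$ is compact, $O$ is open.
It remains to show that $O$ meets each non-empty open set ${\mathcal V}\subseteq\Aut(\mu)$.

We first choose a periodic transformation to be perturbed. The set $\mathcal V$ contains an ergodic transformation. By the mean ergodic theorem, there is
$N$ such that the open set of all $S\in{\mathcal V}$ with
\[
\Big\|\frac1N\sum_{j<N}U_S^jf\Big\|<\frac{\epsilon}{2}\quad\hbox{for } f\in F
\]
is non-empty. Fix $S$ of finite order $h$ in this set. Let $\Pi$ be the orthogonal projection onto the vectors fixed by $U_S$, and put $P_s=e^{s(U_S-I)}$. Then
\begin{equation}\label{E:Pi}
\|\Pi f\|<\epsilon/2\ \hbox{ for } f\in F,\quad\hbox{and}\quad\|P_s-\Pi\|\to 0\ \hbox{ as } s\to\infty.
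\end{equation}
The second assertion holds because the spectrum of $U_S$ consists of $h$-th roots of unity.

There are $\eta>0$ and a finite set $F'\supseteq F$ of simple functions in the unit ball of $L_2(\mu)$ such that $\mathcal V$ contains each $T$ with
$\|U_Tf-U_Sf\|<\eta$ for all $f\in F'$. Let $\mathcal P$ be the finite partition of $X$ generated by the functions $f\circ S^j$, where $f\in F'$ and
$0\leq j<h$. Let $E$ be the space of $\mathcal P$-measurable functions in $L_2(\mu)$. Then $F'\subseteq E$ and $U_SE=E$.

Now we define the perturbation. It depends on a large integer $R$, to be chosen later. Put
\[
\lambda_l=cR^{-l-1}\ \hbox{ for } l=0,\dots,n,\quad\hbox{and}\quad\lambda_{n+1}=0.
\]
On $Y=\{0,\dots,n+1\}\times\{0,1,2,\dots\}^{\Z}$, let $\nu$ be the distribution of $(l,y)$, where $l$ is uniform and, given $l$, the coordinates of $y$
are independent Poisson variables with mean $\lambda_l$. The formula
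\[
(x,l,y)\mapsto\big(S^{1+y_0}x,\ l,\ (y_{p+1})_{p\in\Z}\big)
\]
defines an invertible transformation of $X\times Y$ that preserves $\mu\times\nu$. For each $A\in{\mathcal P}$ of positive measure, $A$ and $A\times Y$ are atomless standard
$\sigma$-finite spaces of equal measure. So there is an isomorphism from $(X,\mu)$ to $(X\times Y,\mu\times\nu)$ that maps each $A\in{\mathcal P}$ onto $A\times Y$.
It identifies each $f\in E$ with $f\otimes 1$. Let $T\in\Aut(\mu)$ correspond, under this isomorphism, to the transformation just defined.

Since $\nu(y_0\neq 0)\leq c/R$, we have
\[
\|U_Tf-U_Sf\|\leq 2\sqrt{c/R}\,\|f\|\quad\hbox{for } f\in E.
\]
Thus $T\in{\mathcal V}$ if $R$ is large. As $E$ is invariant under $U_S$, telescoping gives $\|U_T^jf-U_S^jf\|\leq 2j\sqrt{c/R}\,\|f\|$ for $j\geq 0$. Hence
\begin{equation}\label{E:near}
\big\|e^{s(U_T-I)}f-P_sf\big\|\leq 2s\sqrt{c/R}\,\|f\|\quad\hbox{for } f\in E,\ s\geq 0.
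\end{equation}
If $m>0$ is a multiple of $h$, then the $m$-th iterate of our transformation sends $x$ to $S^{y_0+\cdots+y_{m-1}}x$. Given $l$, the exponent is a Poisson variable with
mean $m\lambda_l$. Therefore
\begin{equation}\label{E:corr}
\langle U_T^mf,g\rangle=\frac{1}{n+2}\sum_{l=0}^{n+1}\langle P_{m\lambda_l}f,g\rangle\quad\hbox{for } f,g\in E.
\end{equation}

We check that $T\in O$ if $R$ is large. Fix $\delta>0$ with
\[
\delta<\epsilon,\qquad \delta<\frac{1}{4L^2},\qquad 4cL\delta<\frac{\epsilon}{4}.
\]
Let $R$ be large enough for Lemma~\ref{L:scales} with $\delta/h$ in place of $\delta$. Given $t\in[1/L,L]^n$, apply that lemma to $\theta=t/h$. We obtain
$j\in\{0,\dots,n\}$, an integer $k\in[R^{j+1},(1+\delta)R^{j+1}]$, and multiples $m_1,\dots,m_n$ of $h$ with $|kt_i-m_i|<\delta$. It follows that
\[
|m_iR^{-j-1}-t_i|\leq 2L\delta,\quad\hbox{so}\quad\frac{1}{2L}\leq m_iR^{-j-1}\leq 2L.
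\]
In particular, $m_i>0$. The terms of \eqref{E:corr} with $m=m_i$ fall into three groups.
\begin{itemize}
\item For the $j$ indices $l<j$, we have $m_i\lambda_l\geq cR/(2L)$.
\item For $l=j$, we have $|m_i\lambda_j-ct_i|\leq 2cL\delta$, so $\|P_{m_i\lambda_j}-P_{ct_i}\|\leq 4cL\delta$.
\item For the $n+1-j$ indices $l>j$, we have $m_i\lambda_l\leq 2cL/R$, so $\|P_{m_i\lambda_l}-I\|\leq 4cL/R$.
\end{itemize}
Put $a=n+1-j$. By \eqref{E:near} and \eqref{E:corr}, for $f,g\in F$, the absolute value of the inner product in \eqref{E:O} is at most
\[
\|\Pi f\|+\sup_{s\geq cR/(2L)}\|P_s-\Pi\|+4cL\delta+\frac{4cL}{R}+2cL\sqrt{c/R}.
\]
This bound does not depend on $t$. By \eqref{E:Pi} and the choice of $\delta$, it is smaller than $\epsilon$ when $R$ is large. So $T\in O\cap{\mathcal V}$.
\end{proof}

The next lemma will show that the limits in $(*)$ separate the points of the spectrum.

\begin{lemma}\label{L:sep}
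Let $a,b>0$. A finite multiset $W$ of complex numbers with negative real parts is determined by the entire function
\[
\psi_W(c)=\prod_{w\in W}\frac{a+e^{cw}}{b}.
\]
\end{lemma}

\begin{proof}
Assume that $\psi_W=\psi_{W'}$ and $W\neq W'$. After cancelling common factors, we may assume that $W$ and $W'$ have no common element and are not both empty.
Let $w$ be an element of $W\cup W'$ with the largest real part, say $w\in W$.

When multiplied out, $\psi_W$ is a combination with positive coefficients of the functions $c\mapsto e^{cu}$, where $u$ runs over the sums of submultisets of $W$.
The same is true for $W'$. Exponentials with distinct exponents are linearly independent, so $w$ is the sum of a submultiset of $W'$. This submultiset is non-empty,
as $w\neq 0$. It cannot have two or more elements, as the real part of its sum would then be at most $2\,{\rm Re}\,w<{\rm Re}\,w$. Hence $w\in W'$, a contradiction.
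\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $G$ consist of the ergodic elements of $G_0$ that have simple spectrum. This set is invariant under conjugation, and it is a dense $G_\delta$ by
Lemma~\ref{L:limits} and the facts quoted before it. Fix $T\in G$, unitary flows $V^{(i)}$ and times $t_i$ as in the theorem.

We may assume that all $t_i$ are positive. Indeed, $U$ commutes with complex conjugation, so it is unitarily equivalent to $U^{-1}$, and then $\Gamma(U)$ is equivalent to
$\Gamma(U)^{-1}$. It follows that $t\mapsto V^{(i)}_{-t}$ is equivalent to a unitary flow through $\Gamma(U)$. If $t_i<0$, we replace $V^{(i)}$ by that flow and $t_i$ by $-t_i$.

Put $V=V^{(1)}_{t_1}\otimes\cdots\otimes V^{(n)}_{t_n}$, and let $\mathcal M$ be the von Neumann algebra generated by $V$. We have to show that $\mathcal M$ is maximal abelian.

Apply $(*)$ to $t$ and to each rational $c\in[1,2]$. One value of $a$ occurs for all $c$ in an infinite set $C$, and we fix this $a$. For $c\in C$ and the
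corresponding sequences from $(*)$, we have
\[
V^{k_r}=\bigotimes_{i=1}^n\Gamma\big(U^{m_{r,i}}\big)\,V^{(i)}_{k_rt_i-m_{r,i}}.
\]
The operators $V^{(i)}_{k_rt_i-m_{r,i}}$ converge strongly to the identity. The map $\Gamma$ is weakly continuous on contractions, because
$\langle\Gamma(A)f^{\otimes k},g^{\otimes k}\rangle=\langle Af,g\rangle^k$ and the vectors $f^{\otimes k}$ span a dense subspace. So $V^{k_r}$ converges weakly, and we get
\begin{equation}\label{E:inM}
\bigotimes_{i=1}^n\Gamma\big(\Phi_{n,a}(ct_i,U)\big)\in{\mathcal M}\quad\hbox{for } c\in C.
\end{equation}

Since $U$ has simple spectrum and no non-zero fixed vector, we can identify $H$ with $L_2(\sigma)$, for a Borel probability measure $\sigma$ on $\T\setminus\{1\}$, in such a way that $U$ is
multiplication by $z$. Let $\Omega$ be the standard Borel space of finite multisets in $\T\setminus\{1\}$. It is the disjoint union, over $k\geq 0$, of the quotients of
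$(\T\setminus\{1\})^k$ by permutations of coordinates. Let $\rho$ be the sum of the images of the product measures $\sigma^k$ in $\Omega$. Then $\Gamma(H)=L_2(\rho)$, and for a Borel function
$\phi$ with $|\phi|\leq 1$, the operator $\Gamma(\phi(U))$ is multiplication by $\omega\mapsto\prod_{z\in\omega}\phi(z)$.

For $\omega=(\omega_1,\dots,\omega_n)\in\Omega^n$, let $W(\omega)$ be the multiset of the numbers
\[
t_i(z-1),\qquad 1\leq i\leq n,\ z\in\omega_i.
\]
These numbers have negative real parts. The operator in \eqref{E:inM} acts on $L_2(\rho^n)$ as multiplication by
\[
\Psi_c(\omega)=\psi_{W(\omega)}(c),
\]
where $\psi$ is as in Lemma~\ref{L:sep} with $b=n+2$.

We claim that the functions $\Psi_c$, $c\in C$, separate the points of $\Omega^n$. Assume that they agree at $\omega$ and $\omega'$. The set $C$ has an accumulation point, so the
entire functions $\psi_{W(\omega)}$ and $\psi_{W(\omega')}$ coincide. By Lemma~\ref{L:sep}, $W(\omega)=W(\omega')$. Now, if $w=t(z-1)$ with $t>0$ and $z\in\T\setminus\{1\}$, then
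\[
t=-\frac{|w|^2}{2\,{\rm Re}\,w}\quad\hbox{and}\quad z=1+\frac{w}{t}.
\]
Since the $t_i$ are distinct, each element of $W(\omega)$ determines the pair $(i,z)$ it comes from. Hence $\omega=\omega'$, and the claim follows.

A countable family of Borel functions that separates the points of a standard Borel space generates its Borel $\sigma$-algebra. So \eqref{E:inM} shows that $\mathcal M$ contains the
algebra $L_\infty(\rho^n)$ of all multiplication operators. That algebra is maximal abelian and $\mathcal M$ is abelian, so the two are equal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:prod}]
(i) Assume first that there are finitely many indices. If $S$ is a Gaussian or a Poisson suspension, each $S^{(i)}$ induces a unitary flow through $\Gamma(U)$, and
Theorem~\ref{T:main} applies directly. If $S=T$, let $U^{(i)}$ be the unitary flow induced by $S^{(i)}$ on $H$, and apply the theorem to the flows $\Gamma(U^{(i)}_t)$.
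The operator of the product transformation is the restriction of the resulting tensor product to the reducing subspace $({\mathbb C}\oplus H)^{\otimes n}$. So it has simple spectrum.

For infinitely many indices, let $K_n$ be the space of square integrable functions of the first $n$ coordinates. The operator of the product has simple spectrum on each $K_n$.
Thus the subspaces $K_1$, $K_2\ominus K_1$, $K_3\ominus K_2,\dots$ are cyclic, and their spectral types are mutually singular. Their sum is the whole space, which is therefore cyclic.

(ii) We show by induction on $n$ that any joining $\lambda$ induces the product measure on the first $n$ coordinates. Assume that this holds for $n$. In the product system, $K_n$ is orthogonal to the space
of functions of coordinate $n+1$ with zero integral. By (i), these two reducing subspaces have mutually singular spectral types. By the inductive assumption, both embed isometrically and equivariantly
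in $L_2(\lambda)$. They are therefore orthogonal in $L_2(\lambda)$, which is the assertion for $n+1$.

(iii) Let $Q$ commute with the product. By (i), $U_Q$ belongs to the von Neumann algebra generated by the operator of the product, so each reducing subspace of that operator reduces $U_Q$.
Applying this to the functions of a single coordinate, we see that $Q=\prod_iQ_i$ with $Q_i\in C(S^{(i)}_{t_i})$. The transformations $S$ and $S^{(i)}_{t_i}$ commute. Both have simple spectrum,
so both have abelian centralizers. It follows that $C(S^{(i)}_{t_i})=C(S)$. This gives both inclusions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:gen}]
Note first that each $T\in G$ is weakly mixing. Otherwise $U$ would have an eigenvector $f$, and $\Gamma(U)$ would fix $f\odot\bar f$ as well as $H^{\odot 0}$.
This contradicts Theorem~\ref{T:main} with $n=1$ and $t_1=1$. Let $e$ be the continuous map that sends a flow to its time-one transformation. By Corollary~\ref{C:prod}(i), each flow in
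$e^{-1}(G)$ has tensor simple spectrum.

(i) The set $e^{-1}(G)$ is a $G_\delta$ invariant under conjugation. It is non-empty, since the image of $e$ is comeager \cite{RS}. Its elements are weakly mixing, hence aperiodic.
By the Rokhlin lemma for flows \cite{Li}, the conjugacy class of an aperiodic flow is dense. So $e^{-1}(G)$ is a dense $G_\delta$.

(ii) We use two results of Solecki \cite{So}.

\smallskip

\noindent If $A\subseteq\Aut(\mu)$ is comeager, then $A\cap\langle T\rangle_c$ is comeager in $\langle T\rangle_c$ for a generic $T$.

\noindent For a generic $T$, each element of $\langle T\rangle_c$ is the time-one transformation of a flow with values in $\langle T\rangle_c$.

\smallskip

\noindent Fix $T$ for which both conclusions hold, with $A=G$. The flows with values in the abelian group $\langle T\rangle_c$ form a Polish group under pointwise multiplication, and $e$ is a continuous
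homomorphism from this group onto $\langle T\rangle_c$. By the open mapping theorem for Polish groups, $e$ is open. So the preimage of the comeager set $G\cap\langle T\rangle_c$ is comeager.

(iii) Identify $H$ with $L_2(\sigma)$ as in the proof of Theorem~\ref{T:main}. The flow commutes with $U$, so it acts by multiplication operators. By weak mixing, $\sigma$ is atomless.
Hence permutations of coordinates act freely almost everywhere on $(\T^k,\sigma^k)$, and the diagonal flow on $H^{\otimes k}$ is equivalent to the sum of $k!$ copies of the flow on $H^{\odot k}$.
Consequently, $L_2(\mu^m)=({\mathbb C}\oplus H)^{\otimes m}$ is the sum, over $0\leq k\leq m$, of
\[
\binom{m}{k}k!=\frac{m!}{(m-k)!}
\]
copies of $H^{\odot k}$. The operator in question is thus the sum, over $(k_1,\dots,k_n)\neq 0$, of $\prod_i m_i!/(m_i-k_i)!$ copies of the operator induced by the times $t_1,\dots,t_n$ on
$H^{\odot k_1}\otimes\cdots\otimes H^{\odot k_n}$. By Theorem~\ref{T:main}, these operators have simple spectra and mutually singular spectral types. The formula follows.
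\end{proof}

\end{document}
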